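\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title{Diminishing Returns Force Gaussian Width:\\
Rigidity and Hardness of Submodular Diversity Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diversity measures used for selection are usually required to be submodular.
The Geometric Kernel Diversity of \citet{ban2026} is submodular and satisfies the axioms of \citet{mironov2025}, but it is confined to Euclidean inputs and has efficient exact algorithms only in low dimensions.
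We show that every smooth submodular measure has both limitations.
The cause is a rigidity theorem: an isometry-invariant, nondecreasing, submodular function of finite subsets of $\R^d$ that is homogeneous of degree one is a multiple of Gaussian width.
We deduce that every submodular measure whose two-point value is a smooth function of the distance agrees with a multiple of Gaussian width on small sets, with an explicit dimension-free error.
Consequently, every such nonconstant measure is \#P-hard to evaluate, and under the Exponential Time Hypothesis the exponent of the running time cannot be $o(d)$.
If the measure is also monotone in the distances, it can exist on an infinite-dimensional normed space only when the norm is Euclidean. In particular, none exists on general metric spaces.
These statements fail without any smoothness, but even then we prove that Gaussian width gives a universal lower bound.
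\end{abstract}

\section{Introduction}

Diversity measures serve two purposes: scoring a collection of objects, and choosing one.
For the first, \citet{mironov2025} asked that the score rise strictly when distances grow, fall strictly when an object is replaced by a duplicate, and vary continuously.
They posed the problem of finding a tractable measure with these properties or proving that all such measures are hard to compute.
For the second purpose, the usual requirement is submodularity, or diminishing returns, which gives greedy selection its guarantee \citep{nemhauser1978}.

\citet{ban2026} showed that the two sets of requirements are compatible.
Their Geometric Kernel Diversity (GKD) is the volume of a union of kernel solids, one for each point.
It needs Euclidean inputs, it is computed exactly in dimensions $d\le3$, and beyond that it is estimated by sampling.
They ask whether efficient exact algorithms exist for $d\ge4$, and whether a different kernel would be easier to compute with.

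We ask these questions of all submodular measures at once.
Unlike the three axioms, which admit many unrelated solutions, submodularity turns out to leave no freedom at small scales.
Every smooth submodular measure is, to first order, a multiple of the Gaussian width, and it inherits the computational and geometric limitations of that one function.

Our contributions are the following.
\begin{itemize}
\item We characterize Gaussian width as the only scale-free submodular measure (Theorem~\ref{thm:rigidity}). Every regular submodular measure is asymptotic to it on small sets, with a polynomial error bound (Theorem~\ref{thm:local}). Regularity is a mild condition on the two-point value alone.
\item Every regular submodular measure is \#P-hard to evaluate, and W[1]-hard with the dimension as parameter (Theorem~\ref{thm:hard}). Within this class, the Mironov--Prokhorenkova problem therefore has a negative answer, already on Euclidean inputs. In particular, no smooth kernel makes GKD tractable in high dimensions.
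\item An infinite-dimensional normed space carries a Lipschitz, distance-monotone submodular measure if and only if it is an inner product space (Theorem~\ref{thm:hilbert}).
\item With no regularity at all, a distance-monotone submodular measure gives every Euclidean set at least half the excess diversity of a pair of points whose distance is comparable to the Gaussian width of the set (Theorem~\ref{thm:chaining}).
\end{itemize}
All of these results assume submodularity on sets of every size.
They make no claim about measures that satisfy only the three axioms.

\section{Related Work}

\paragraph{Axiomatic diversity.}
\citet{mironov2025} prove NP-hardness for the two measures they construct, and leave submodular functions outside their study.
\citet{ban2026} extend that hardness to Euclidean inputs and to randomized approximation.
Both results concern particular measures, whereas ours holds for a class defined by axioms.
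It concerns evaluation, and so also differs from the hardness of selecting a most diverse subset \citep{emmerich2026}.

\paragraph{Submodular diversities.}
\citet{nehring2002} model diversity by coverage functions, which are submodular.
The closest framework to ours is that of \citet{bryant2026}, who call a diversity submodular when it is submodular on intersecting sets and study geometric embeddings of such diversities.
We use the same notion of submodularity, and combine it with invariance on the whole ambient space.

\paragraph{Characterizations of mean width.}
Gaussian width is a normalization of mean width.
Its classical characterizations, due to Hadwiger, assume an identity: Minkowski additivity or the valuation property \citep{schneider2014}.
Monotone Minkowski additive functions are integrals of support functions \citep{firey1976,bryant2024}, and we use this representation.
Our contribution is to derive Minkowski additivity from the submodular inequality.
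In the different setting of functionals on bounded functions, submodularity, homogeneity and additivity of constants characterize subadditive Choquet integrals \citep{chateauneuf2018}.

\paragraph{Hardness of volume computation.}
Volumes of polytopes and of unions of boxes are \#P-hard \citep{dyer1988,bringmann2010}.
Our two reductions to Gaussian width use known devices: the order cones behind \citet{brightwell1991}, and the encoding of $k$ choices in $k$ orthogonal planes, as in \citet{cabello2011}.
The new step is the reduction from Gaussian width to an arbitrary regular measure.

\paragraph{Gaussian processes.}
The majorizing measure theorem \citep{talagrand1987,talagrand2021} bounds Gaussian width from below by the size of any separated tree in the set. See \citet{zadik2026} for a recent proof.
Theorem~\ref{thm:chaining} extends this lower bound to all distance-monotone submodular functions.

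\section{Submodular Diversity}

Sets denoted $S,T,A$ are finite and nonempty.
We write $|\cdot|$ for a Euclidean norm, $h_S(u)=\max_{x\in S}\langle x,u\rangle$ for the support function, and $\xi$ for a standard Gaussian vector.
The \emph{Gaussian width} of $S$ is
\[
w(S):=\sqrt{2\pi}\,\E\,h_S(\xi).
\]
It does not depend on the ambient dimension, and $w(\{x,y\})=|x-y|$.

\subsection{Definition and Basic Properties}

Uniqueness and continuity force a measure to ignore multiplicities \citep[Proposition~6.1]{mironov2025}, so we work with set functions.
For a set function $F$, the \emph{gain} of $A$ given $S$ is
\[
G(A\mid S):=F(S\cup A)-F(S).
\]
We omit braces around single points, and write $G_w$ for the gains of $w$.

\begin{definition}[Submodular diversity]
Let $E$ be a real normed space. A real function $F$ on the nonempty finite subsets of $E$ is a \emph{submodular diversity} if
\begin{itemize}
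\item[(I)] isometric sets have the same value, and
\item[(S)] $0\le G(x\mid T)\le G(x\mid S)$ for all $S\subseteq T$ and all $x\in E$.
\end{itemize}
It is \emph{distance-monotone} if $F(\{x_1,\dots,x_n\})\le F(\{y_1,\dots,y_n\})$ whenever $\|x_i-x_j\|\le\|y_i-y_j\|$ for all $i,j$.
\end{definition}

No strict inequality is required.
We call $f:=F-F(\{0\})$ the \emph{excess diversity}, and let $g(r)$ be the value of $f$ on two points at distance $r$.
Adding points one at a time gives three facts, valid for any translation-invariant $F$ satisfying (S):
\begin{gather}
0\le G(A\mid T)\le G(A\mid S)\le\sum_{x\in A}G(x\mid S)\qquad(S\subseteq T),\label{eq:gain}\\
f(\{a,b,c\})\le f(\{a,c\})+f(\{c,b\}),\label{eq:triple}\\
\text{replacing a point $x$ of $S$ by $x'$ changes $F(S)$ by at most } f(\{x,x'\}).\label{eq:move}
\end{gather}
By \eqref{eq:triple}, $g$ is subadditive.
Hence, if $\lambda:=\sup_{r>0}g(r)/r$ is finite, then $g(r)/r\to\lambda$ as $r\to0$.
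Indeed, $g(R)\le (R/r)\,g(r)+\lambda r$ for all $r,R>0$.

\begin{definition}[Lipschitz and regular measures]
A submodular diversity is \emph{Lipschitz} if $0<\lambda<\infty$.
It is \emph{regular} if, in addition, there are $\sigma>0$ and $\beta\in(0,1]$ such that $g$ is continuously differentiable on $[0,\sigma]$ and
\[
g'(r)\ge\lambda\bigl(1-(r/\sigma)^\beta\bigr)\qquad(0\le r\le\sigma).
\]
\end{definition}

A nonconstant submodular diversity is regular whenever $g$ is $C^2$ on some interval $[0,r_0]$.
Canonical GKD with bandwidth $\sigma$ is a distance-monotone submodular diversity with $g(r)=r/\sqrt{r^2+4\sigma^2}$ \citep{ban2026}.
It is regular with $\lambda=1/(2\sigma)$ and $\beta=1$.
For GKD with a general kernel, $g'(r)$ is the one-dimensional marginal density of the kernel at $r/2$, so it suffices that this density be H\"older continuous near $0$.

\subsection{Scale-Free Measures}

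We begin with measures that have no length scale.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $W$ be a translation-invariant function on the nonempty finite subsets of $\R^d$ that satisfies \textup{(S)} and $W(tS)=tW(S)$ for all $t>0$.
Then $W(S+T)=W(S)+W(T)$ for all $S,T$, and
\[
W(S)=\int_{S^{d-1}}h_S\,d\nu
\]
for a unique finite positive measure $\nu$.
If $W$ is also invariant under orthogonal maps, then $W=\lambda w$ for some $\lambda\ge0$.
\end{theorem}

Homogeneity makes every point of a segment redundant given its endpoints, so $W$ is a function of polytopes.
Magnifying a polytope about a vertex then shows that the first-order gain from moving that vertex depends only on its tangent cone.
The tangent cones of $K+sL$ do not depend on $s>0$, so $W(K+sL)$ should be affine in $s$.
The difficulty is that all vertices move at once, and their gains need not add.
We show that they do add after a generic linear change of coordinates.
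The proof is in Appendix~\ref{app:rigidity}.

Gaussian width ignores interior points and so violates the uniqueness axiom.
Thus no submodular measure satisfying uniqueness can have an excess diversity that is homogeneous of degree one.

\subsection{The Small-Scale Law}

A measure with a length scale, such as GKD, still obeys Theorem~\ref{thm:rigidity} in the limit of small sets.

\begin{theorem}[Small-scale law]\label{thm:local}
Let $F$ be a submodular diversity on an inner product space.
If $F$ is Lipschitz, then $f(\eps S)/\eps\to\lambda w(S)$ as $\eps\to0$, for every $S$.
If $F$ is regular, then every set $S$ of $n$ points and diameter $\rho$ satisfies
\[
|f(S)-\lambda w(S)|\le18\,n^{3/2}\,\lambda\rho\,(\rho/\sigma)^{\beta/8}.
\]
\end{theorem}

The hypothesis concerns pairs only, but the conclusion holds for sets of any size and dimension.

A limit of $f(\eps S)/\eps$ is not obviously homogeneous.
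An average over many scales is, so Theorem~\ref{thm:rigidity} identifies the average.
We then show that a gain at one scale is essentially at most the corresponding average of gains at finer scales.
This bounds every gain of $F$ by the matching gain of $\lambda w$, up to a small error.
The lower bound on $f(S)$ follows by adding two distant points, after which both functions are close to their value on that pair.
Appendix~\ref{app:local} gives the details.

\section{Hardness of Exact Computation}

Let $F$ be a submodular diversity on $\ell_2$, and hence on every $\R^d$.
The problem $\textsc{Eval}(F)$ takes a finite set $S\subset\mathbb{Q}^d$ and an integer $b$ in unary, and asks for $F(S)$ to within $2^{-b}$.
Let $N$ denote the total input length.

\begin{theorem}[Universal hardness]\label{thm:hard}
For every regular submodular diversity $F$ on $\ell_2$, the following hold under Turing reductions.
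\begin{enumerate}
\item[(a)] $\textsc{Eval}(F)$ is \textup{\#P}-hard.
\item[(b)] $\textsc{Eval}(F)$ is \textup{W[1]}-hard with parameter $d$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $\varphi(d)\,N^{o(d)}$ for any computable function $\varphi$.
\end{enumerate}
\end{theorem}

The error in Theorem~\ref{thm:local} is a power of the diameter.
Shrinking a set by a factor with polynomially many bits therefore recovers polynomially many bits of its Gaussian width.
From Gaussian width one can count linear extensions and detect cliques (Appendix~\ref{app:hard}).

The proof also applies to a family $(F_d)$ with a separate measure on each $\R^d$, provided that $\beta$ is fixed and $1/\lambda_d,\,1/\sigma_d\le2^{\mathrm{poly}(d)}$.
This covers kernels that depend on the dimension.

\paragraph{Consequences for GKD.}
\citet{ban2026} note that their Voronoi method has an exponent linear in $d$.
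Part (b) shows that this growth is unavoidable for any algorithm and any regular kernel.
Their estimator takes time polynomial in $1/\eps$ for relative error $\eps$.
By part (a), this cannot be improved to a polynomial in $\log(1/\eps)$ unless \#P has randomized polynomial-time algorithms.

\section{Beyond Euclidean Inputs}

On arbitrary dissimilarity matrices, submodularity is incompatible with continuity.
Given two points at distance $r$, add a third at distance $\eps$ from both.
Then \eqref{eq:triple} gives $g(r)\le2g(\eps)\to0$, so the measure is constant.
The triangle inequality removes this obstruction, but a subtler one remains.

\begin{theorem}[Euclidean geometry is necessary]\label{thm:hilbert}
An infinite-dimensional real normed space carries a Lipschitz, distance-monotone submodular diversity if and only if its norm comes from an inner product.
In particular, there is no such measure on all finite metric spaces, or on all finite subsets of $\ell_p$ for any $p\ne2$.
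\end{theorem}

Theorem~\ref{thm:rigidity} forces the small-scale value of every parallelogram to be half its perimeter.
In a non-Euclidean space, some parallelogram has the same six distances as a skew Euclidean quadrilateral, whose Gaussian width is strictly smaller.
Dvoretzky's theorem places a nearly isometric copy of that quadrilateral in the same space, which gives a contradiction (Appendix~\ref{app:hilbert}).

\section{Measures without Regularity}

Theorems~\ref{thm:local}--\ref{thm:hilbert} need some control on $g$ near zero, as the following example shows.

\begin{proposition}[A rough measure]\label{prop:rough}
Let $\phi(r)=\bigl(1+\frac12\log(1+1/r)\bigr)^{-1/2}$ and $\phi(0)=0$.
For a finite metric space $S$, let $M(S)$ be the weight of a minimum spanning tree with edge weights $\phi(d(x,y))$.
Then $F=1-(1-M)_+^2$ is continuous and distance-monotone, satisfies \textup{(I)} and \textup{(S)} on all metric spaces, and can be computed with $O(n^2)$ elementary operations.
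\end{proposition}

This measure is of little practical use, since $g(r)$ is of order $1/\sqrt{\log(1/r)}$ and even near-duplicates count heavily.
Its monotonicity is also not strict.
Nevertheless, one half of the small-scale law holds for all distance-monotone measures, however rough, and at all scales.

\begin{theorem}[Universal lower bound]\label{thm:chaining}
There is an absolute constant $c>0$ such that every distance-monotone submodular diversity on $\ell_2$ satisfies
\[
f(S)\ge\tfrac12\,g\bigl(c\,w(S)\bigr)\qquad\text{for every }S.
\]
\end{theorem}

The case $F=w$ shows that the bound is sharp up to constants.
A regular simplex with $m$ vertices and side $r$ has width of order $r\sqrt{\log m}$.
So a sufficiently large cloud of near-duplicates, however small its diameter, earns half the excess diversity of any prescribed pair.
Such sensitivity to high-dimensional noise is thus a consequence of diminishing returns, and no choice of measure avoids it.

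The proof repeatedly replaces two points by one new point, lifted slightly in a fixed direction.
The gain of the new point is at most the value lost in the replacement, so the gains telescope.
The last point ends up far from the original set.
Both results are proved in Appendix~\ref{app:rough}.

\section{Conclusion}

Submodularity determines the first-order behavior of every Lipschitz diversity measure on Euclidean space.
For regular measures, this explains the two restrictions in \citet{ban2026}.
Exact evaluation is intractable in high dimensions, and distance-monotone measures do not extend to general metrics.

Two questions are left open.
First, there is a gap between Theorem~\ref{thm:hard} and Proposition~\ref{prop:rough}: we do not know whether a submodular diversity with $g(r)\sim r^\alpha$, $0<\alpha<1$, can be evaluated in polynomial time.
Second, our lower bounds are asymptotic in the dimension, and they do not decide whether GKD has an elementary formula in a particular dimension such as $d=4$.

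\appendix

\section{Rigidity of Scale-Free Measures}\label{app:rigidity}

In this appendix, $W$ is as in Theorem~\ref{thm:rigidity} and $G$ denotes its gains.

\subsection{Reduction to Polytopes}

Homogeneity gives $W(\{0\})=0$.
The function $\|v\|_W:=W(\{0,v\})$ is positively homogeneous, even by translation invariance, and subadditive by \eqref{eq:triple}.
It is therefore a seminorm.
By \eqref{eq:move}, $W(\{x_1,\dots,x_n\})$ is a Lipschitz function of $(x_1,\dots,x_n)$.

If $c$ lies on the segment $[a,b]$, then \eqref{eq:triple} gives
\[
G(c\mid\{a,b\})\le\|a-c\|_W+\|c-b\|_W-\|a-b\|_W=0.
\]
By (S), adding $c$ to any set containing $a$ and $b$ leaves $W$ unchanged.
Every point of $\conv S$ is reached from $S$ by finitely many such additions, and $W$ is nondecreasing.
Hence $W(S)$ depends only on $\conv S$.
We regard $W$ as a function of polytopes, and $G(x\mid K)$ is then nonincreasing in $K$.

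\subsection{Gains at a Tangent Cone}

For a cone $C$ containing its apex $0$, define
\[
\gamma(v\mid C):=\inf\{G(v\mid Q): Q\subset C\text{ finite and nonempty}\}.
\]
This is nonincreasing in $C$, and
\[
0\le\gamma(v\mid C)\le\|v\|_W,\qquad|\gamma(v\mid C)-\gamma(v'\mid C)|\le\|v-v'\|_W.
\]
By homogeneity,
\begin{equation}\label{eq:conelower}
G(\eps v\mid Q)\ge\eps\,\gamma(v\mid C)\qquad\text{for all finite nonempty }Q\subset C\text{ and }\eps>0.
\end{equation}
Let $z$ be a vertex of a polytope $P$, with tangent cone $C=\R_{\ge0}(P-z)$.
Every finite subset of $C$ lies in $(P-z)/\eps$ for small $\eps$. Therefore
\begin{equation}\label{eq:conelimit}
\eps^{-1}G(z+\eps v\mid P)=G\bigl(v\mid(P-z)/\eps\bigr)\longrightarrow\gamma(v\mid C)\qquad(\eps\downarrow0).
\end{equation}

Call $(v,C)$ \emph{stable} if for every $\eta>0$ there is a cone $C'$ with $C\setminus\{0\}\subset\inte C'$ and $\gamma(v\mid C')\ge\gamma(v\mid C)-\eta$.

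\begin{lemma}[Generic stability]\label{lem:stable}
Let $C$ be a pointed polyhedral cone with nonempty interior, and let $v\in\R^d$.
Then $(Av,AC)$ is stable for almost every $A\in GL_d(\R)$.
\end{lemma}

\begin{proof}
Choose $u\in\inte C$ and a linear functional $\ell$ that is positive on $C\setminus\{0\}$, with $\ell(u)=1$.
For $\theta>0$, let $B_\theta x:=x+\theta(x-\ell(x)u)$.
Then
\[
B_\theta^{-1}y=\frac{y+\theta\ell(y)u}{1+\theta}\in\inte C\qquad\text{for }y\in C\setminus\{0\},
\]
so $C\setminus\{0\}\subset\inte B_\theta C$.

The function $\psi(A):=\gamma(Av\mid AC)$ is the infimum of the continuous functions $A\mapsto G(Av\mid AQ)$ over finite $Q\subset C$.
It is therefore measurable, and it is locally bounded.
Right translation is continuous in $L^1_{\mathrm{loc}}(GL_d(\R))$, and $B_\theta\to I$ as $\theta\to0$.
Hence there is a sequence $\theta_j\to0$ with $\psi(AB_{\theta_j})\to\psi(A)$ for almost every $A$.
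For such $A$,
\[
\gamma(Av\mid AB_{\theta_j}C)\ge\psi(AB_{\theta_j})-\|AB_{\theta_j}v-Av\|_W\longrightarrow\gamma(Av\mid AC).\qedhere
\]
\end{proof}

\subsection{Minkowski Additivity}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $K$ and $L$ be polytopes.
By continuity and translation invariance, we may assume that $K$ has nonempty interior and that $0\in L$.
For $s>0$, the normal fan of $P_s:=K+sL$ is the common refinement of the normal fans of $K$ and $L$.
Thus the vertices of $P_s$ are $z_i=x_i+sy_i$, $1\le i\le m$, where $x_i$, $y_i$ and the tangent cones $C_i$ do not depend on $s$.

Suppose first that every $(y_i,C_i)$ is stable, and put $\Gamma:=\sum_i\gamma(y_i\mid C_i)$.
Since $0\in L$, we have $P_s\subseteq P_{s+\eps}$, and so
\[
W(P_{s+\eps})-W(P_s)=G\bigl(\{z_i+\eps y_i\}_{i\le m}\mid P_s\bigr).
\]
By \eqref{eq:gain} and \eqref{eq:conelimit}, this is at most $\eps\Gamma+o(\eps)$.

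For a lower bound, fix $\eta>0$ and take cones $C_i'$ as in the definition of stability.
Add the points $z_i+\eps y_i$ one at a time.
When the $i$-th is added, the points already present, translated by $-z_i$, are
\[
0,\qquad z_j-z_i\ \ (j\ne i),\qquad z_j-z_i+\eps y_j\ \ (j<i).
\]
For $j\neq i$ we have $z_j-z_i\in\inte C_i'$, so all these points lie in $C_i'$ when $\eps$ is small.
By \eqref{eq:conelower}, the total gain is at least $\eps(\Gamma-m\eta)$.

So the Lipschitz function $s\mapsto W(P_s)$ has right derivative $\Gamma$ at every $s>0$, and $W(K+sL)=W(K)+s\Gamma$.
Dividing by $s$ and letting $s\to\infty$ gives $\Gamma=W(L)$.
Thus $W(K+L)=W(K)+W(L)$.

In general, Lemma~\ref{lem:stable} shows that this argument applies to $AK$ and $AL$ for almost every $A$.
Letting $A\to I$ gives additivity for $K$ and $L$.

A nondecreasing, homogeneous, Minkowski additive function of finite subsets of $\R^d$ that vanishes on points equals $\int h_S\,d\nu$ for a unique finite positive measure $\nu$ on the sphere \citep[Section~2.3]{bryant2024}; see also \citet{firey1976}.
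If $W$ is orthogonally invariant, then so is $\nu$ by uniqueness.
Then $\nu$ is a multiple of the uniform measure, and $W$ is a multiple of $w$.
\end{proof}

\section{The Small-Scale Law}\label{app:local}

Dividing $F$ by $\lambda$, we assume throughout this appendix that $\lambda=1$.
Then $0\le f(S)\le(|S|-1)\diam S$, and the same holds for $w$.

\subsection{Averaging over Scales}

\begin{lemma}[Scale averages]\label{lem:average}
Let $F$ be a Lipschitz submodular diversity on a normed space, and for $\tau>0$ let
\[
W_\tau(S):=\frac1\tau\int_0^\tau e^uf(e^{-u}S)\,du.
\]
As $\tau\to\infty$, the functions $W_\tau$ have a pointwise cluster point.
Every cluster point $W$ is a submodular diversity with $W(tS)=tW(S)$ for $t>0$ and $W(\{x,y\})=\|x-y\|$.
It is distance-monotone if $F$ is.
On an inner product space, $W_\tau\to w$ pointwise.
\end{lemma}

\begin{proof}
The integrand is continuous in $u$ and lies in $[0,|S|\diam S]$, so cluster points exist by Tychonoff's theorem.
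Properties (I), (S) and distance monotonicity survive rescaling, averaging and limits.
Replacing $S$ by $tS$ multiplies the integrand by $t$ and shifts the range of integration by $\log t$.
Hence $W_\tau(tS)-tW_\tau(S)=O(1/\tau)$.
The value on pairs follows from $g(r)/r\to1$.
On an inner product space, Theorem~\ref{thm:rigidity}, applied in each finite-dimensional subspace, shows that $w$ is the only cluster point.
\end{proof}

\subsection{Comparison of Gains}

For a regular $F$ and $\rho\le\sigma$, put $\eta(\rho):=(\rho/\sigma)^\beta$.
Regularity gives
\begin{equation}\label{eq:reg}
g(r+s)-g(r)\ge(1-\eta(\rho))\,s\qquad(r,s\ge0,\ r+s\le\rho).
\end{equation}

\begin{lemma}[Gain comparison]\label{lem:compare}
Let $F$ be regular on an inner product space.
If $|S|\le n$ and $\diam(S\cup\{p\})\le\rho\le\sigma$, then
\[
G(p\mid S)\le G_w(p\mid S)+2\rho\sqrt{n\,\eta(\rho)}.
\]
\end{lemma}

\begin{proof}
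Write $\eta=\eta(\rho)$.
Fix $x_0\in S$ and $R>0$, and let
\[
v:=p-x_0,\qquad p_t:=x_0+tv,\qquad\Phi(t):=f(S\cup\{p_t\}).
\]
Then $\Phi$ is $\rho$-Lipschitz, and $G(p\mid S)=\Phi(1)-\Phi(0)$.

\paragraph{Passing to a finer scale.}
Let $t\in[0,1]$ and $0<\eps<1/R$.
For $x\in S$, the point $x':=p_t+\eps R(x-p_t)$ divides $[p_t,x]$ into pieces of lengths $s\le\eps R\rho$ and $r$, with $r+s\le\rho$.
By \eqref{eq:triple} and \eqref{eq:reg},
\[
G(x'\mid\{p_t,x\})\le g(s)+g(r)-g(r+s)\le\eta s\le\eps R\rho\eta.
\]
Let $S':=\{x':x\in S\}$, and add $S'$ and then $p_{t+\eps}$ to $S\cup\{p_t\}$.
By \eqref{eq:gain},
\[
\Phi(t+\eps)-\Phi(t)\le G(S'\mid S\cup\{p_t\})+G(p_{t+\eps}\mid S'\cup\{p_t\})
\le n\eps R\rho\eta+G(\eps v\mid\eps Q_t),
\]
where $Q_t:=\{0\}\cup R(S-p_t)$ does not depend on $\eps$.

\paragraph{Averaging.}
Divide by $\eps$ and integrate over $t\in[0,1]$.
The left side tends to $\Phi(1)-\Phi(0)$ as $\eps\to0$.
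Now put $\eps=e^{-u}$, average over $u\in[0,\tau]$, and let $\tau\to\infty$.
All terms are bounded, so the range $\eps\ge1/R$ contributes $O(1/\tau)$.
Lemma~\ref{lem:average} and dominated convergence give
\[
G(p\mid S)\le nR\rho\eta+\int_0^1G_w(v\mid Q_t)\,dt.
\]

\paragraph{Evaluating the Gaussian gains.}
The function $\Phi_w(t):=w(S\cup\{p_t\})$ is nondecreasing and $\rho$-Lipschitz on $[0,\infty)$.
Since $p_t\in[x_0,p_{t+1/R}]$, homogeneity of $w$ gives $G_w(v\mid Q_t)=R\bigl(\Phi_w(t+1/R)-\Phi_w(t)\bigr)$.
Therefore
\[
\int_0^1G_w(v\mid Q_t)\,dt=R\int_1^{1+1/R}\Phi_w-R\int_0^{1/R}\Phi_w\le G_w(p\mid S)+\frac{\rho}{R}.
\]
Choosing $R=(n\eta)^{-1/2}$ proves the lemma.
\end{proof}

\subsection{The Error Bound}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that $F$ is regular and $n\ge2$, and let $u:=(\rho/\sigma)^{\beta/8}$.
If $u\ge1/2$, then $|f(S)-w(S)|\le n\rho\le2n\rho u$.
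So assume $u<1/2$.

\paragraph{Upper bound.}
Adding the points of $S$ one at a time and using Lemma~\ref{lem:compare},
\[
f(S)\le w(S)+2n^{3/2}\rho\,u^4.
\]

\paragraph{Lower bound.}
Translate so that $0\in S$.
Let $L:=\rho/u^2\ge4\rho$ and $Z:=\{Le,-Le\}$, where $e$ is a unit vector.
Then $\diam(S\cup Z)=2L$, and
\[
2L/\sigma=2u^{8/\beta-2}<1,\qquad\eta(2L)\le2u^{8-2\beta}\le2u^6.
\]
Two applications of Lemma~\ref{lem:compare} give
\[
f(S\cup Z)-f(S)\le w(S\cup Z)-w(S)+8L\sqrt{(n+1)\,\eta(2L)}.
\]
By \eqref{eq:reg}, $f(S\cup Z)\ge g(2L)\ge2L-2L\,\eta(2L)$.

To bound $w(S\cup Z)$, let $\xi_1=\langle\xi,e\rangle$ and $Y:=h_S(\xi-\xi_1e)\ge0$.
Then $Y$ is independent of $\xi_1$, $\E Y^2\le n\rho^2$, and $h_S(\xi)\le\rho|\xi_1|+Y$.
The density of $|\xi_1|$ is at most $\sqrt{2/\pi}$, so
\[
w(S\cup Z)-2L=\sqrt{2\pi}\,\E\bigl(h_S(\xi)-L|\xi_1|\bigr)_+
\le\sqrt{2\pi}\,\E\bigl(Y-(L-\rho)|\xi_1|\bigr)_+\le\frac{n\rho^2}{L-\rho}.
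\]
Combining the three estimates,
\begin{align*}
w(S)-f(S)&\le\frac{n\rho^2}{L-\rho}+2L\,\eta(2L)+8L\sqrt{(n+1)\,\eta(2L)}\\
&\le\tfrac43n\rho u^2+4\rho u^4+16\sqrt n\,\rho u\le18\,n\rho u.
\end{align*}

\paragraph{Lipschitz measures.}
Every pointwise cluster point of $S\mapsto f(\eps S)/\eps$ as $\eps\to0$ is a submodular diversity with two-point value exactly $r$.
It is regular with $\beta=1$ for every $\sigma$.
Letting $\sigma\to\infty$ in the bound just proved shows that it equals $w$.
\end{proof}

\section{Hardness Proofs}\label{app:hard}

\begin{lemma}[Reduction from Gaussian width]\label{lem:reduce}
If $F$ is regular, then $\textsc{Eval}(w)$ reduces in polynomial time to three calls to $\textsc{Eval}(F)$ in the same dimension.
\end{lemma}

\begin{proof}
Let $S$ have $n$ points and diameter at most $D$, where $D\ge1$.
By Theorem~\ref{thm:local},
\[
\frac{f(\delta S)}{\lambda\delta}=w(S)+O\bigl(n^{3/2}D^2(\delta/\sigma)^{\beta/8}\bigr),\qquad
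\frac{g(\delta)}{\lambda\delta}=1+O\bigl((\delta/\sigma)^{\beta/8}\bigr),
\]
with absolute implied constants.
Since $w(S)\le nD$, there is $j=O(b+\log(nD))$ such that, for $\delta=2^{-j}$, the ratio $f(\delta S)/g(\delta)$ is within $2^{-b-1}$ of $w(S)$.
To find this ratio to within $2^{-b-1}$, it suffices to evaluate $F(\delta S)$, $F(\{0,\delta e_1\})$ and $F(\{0\})$ to $O(j)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:reduce}, it suffices to treat $F=w$.

\paragraph{Counting linear extensions.}
Computing the number $e(P)$ of linear extensions of a partial order $P=([k],\prec)$ is \#P-complete \citep{brightwell1991}.
Let
\[
S:=\{0\}\cup\{e_i-e_j:i\prec j\}\subset\R^{k+1}.
\]
Then $h_S(\xi)\ge0$, with equality exactly when $\xi_i\le\xi_j$ for all $i\prec j$.
This event has probability $e(P)/k!$ and is independent of $\xi_{k+1}$.
For $\eps>0$,
\[
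G_w(\eps e_{k+1}\mid S)=\sqrt{2\pi}\,\E\bigl(\eps\xi_{k+1}-h_S(\xi)\bigr)_+.
\]
The event $h_S(\xi)=0$ contributes exactly $\eps\,e(P)/k!$.
Each $Z_{ij}:=\xi_i-\xi_j$ has density at most $1/\sqrt{4\pi}$, so the complementary event contributes at most
\[
\sqrt{2\pi}\sum_{i\prec j}\E\bigl[(\eps\xi_{k+1}-Z_{ij})_+\,;\,Z_{ij}>0\bigr]\le k^2\eps^2.
\]
For $\eps=1/(4k^2k!)$, the number $k!\,G_w(\eps e_{k+1}\mid S)/\eps$ is therefore within $1/4$ of $e(P)$.
Two evaluations of $w$ to $O(k\log k)$ bits determine $e(P)$. This proves (a).

\paragraph{Detecting cliques.}
Consider a graph on $[m]$ and an integer $k\ge2$.
We work in $\R\times(\R^2)^k$, so $d=2k+1$.
For $i\in[k]$ and $a\in[m]$, let $p_{i,a}$ have first coordinate $-a^2$, component $(2a,-1)$ in the $i$-th plane, and zeros elsewhere.
Define
\[
A_i:=\{p_{i,a}:a\in[m]\},\qquad
B:=\Bigl\{\tfrac12(p_{i,a}+p_{j,a'}): i<j,\ a\text{ and }a'\text{ equal or nonadjacent}\Bigr\}.
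\]
The identity $\sum_{I\ne\varnothing}(-1)^{|I|+1}\max_{i\in I}y_i=\min_iy_i$, applied to $y_i=(h_{A_i}-h_B)_+$, gives
\[
J:=\sum_{I\subseteq[k]}(-1)^{|I|+1}\,w\Bigl(B\cup\bigcup_{i\in I}A_i\Bigr)
=\sqrt{2\pi}\,\E\Bigl(\min_ih_{A_i}(\xi)-h_B(\xi)\Bigr)_+.
\]

If $J>0$, then there are a vector $u$ and vertices $a_1,\dots,a_k$ with $\langle p_{i,a_i},u\rangle>h_B(u)$ for all $i$.
No midpoint of two of these points can belong to $B$, so $a_1,\dots,a_k$ form a $k$-clique.

Conversely, given a clique $a_1,\dots,a_k$, let $u^*$ have first coordinate $1$ and component $(a_i,a_i^2)$ in the $i$-th plane.
Then $\langle p_{i,a},u^*\rangle=-(a-a_i)^2$, so $h_{A_i}(u^*)=0$ for all $i$ and $h_B(u^*)\le-1/2$.
We have $|u^*|\le2km^2$, and the function $\min_ih_{A_i}-h_B$ is positively homogeneous and $6m^2$-Lipschitz.
It is therefore at least $1/(8km^2)$ on the ball of radius $1/(48km^4)$ about $u^*/(2km^2)$.
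Hence $J\ge(km)^{-O(k)}$.

Thus $k$-\textsc{Clique} is decided by $2^k$ evaluations of $w$ to $O(k\log(km))$ bits, on $O(k^2m^2)$ points in dimension $2k+1$.
That problem is W[1]-complete, and under the Exponential Time Hypothesis it has no algorithm running in time $\varphi(k)\,m^{o(k)}$ \citep{chen2006}. This proves (b).
\end{proof}

\section{Normed Spaces}\label{app:hilbert}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
On an inner product space, canonical GKD is a Lipschitz, distance-monotone submodular diversity, because its value does not depend on the ambient dimension \citep{ban2026}.
Conversely, suppose that an infinite-dimensional space $E$ carries such a measure and that its norm does not come from an inner product.
Normalize $\lambda=1$ and let $W$ be a cluster point from Lemma~\ref{lem:average}.

\paragraph{A parallelogram.}
By the Jordan--von Neumann theorem, the parallelogram law fails for some $x,y\in E$, necessarily linearly independent.
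Put $a=\|x\|$, $b=\|y\|$, $p=\|x+y\|$ and $q=\|x-y\|$.
Replacing $(x,y)$ by $(x+y,x-y)$ if necessary, we may assume that
\[
p^2+q^2<2a^2+2b^2,
\]
and by symmetry that $a\ge b$.
Let $\Pi:=\{0,x,x+y,y\}=\{0,x\}+\{0,y\}$.
Theorem~\ref{thm:rigidity}, applied in the span of $x$ and $y$, gives $W(\Pi)=a+b$.

\paragraph{A skew quadrilateral with the same distances.}
The triangle inequality gives $p+q\ge2a$ and $|p-a|\le b$.
Hence
\[
pq\ge p(2a-p)=a^2-(p-a)^2\ge a^2-b^2.
\]
We can thus choose unit vectors $u,v\in\R^3$ orthogonal to $e_3$ with $\langle u,v\rangle=(b^2-a^2)/(pq)$.
Let $\ell:=\frac12\sqrt{2a^2+2b^2-p^2-q^2}>0$, and let $T$ consist of
\[
t_1=\tfrac p2u,\qquad t_2=\ell e_3+\tfrac q2v,\qquad t_3=-\tfrac p2u,\qquad t_4=\ell e_3-\tfrac q2v.
\]
The quadrilateral $t_1t_2t_3t_4$ has sides $a,b,a,b$ and diagonals $p,q$, so $T$ is isometric to $\Pi$.
With indices modulo $4$, every $z\in\R^3$ satisfies
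\[
\sum_{i=1}^4|\langle t_{i+1}-t_i,z\rangle|\ge2\bigl(h_T(z)+h_T(-z)\bigr).
\]
At $z=e_3$ the two sides are $4\ell$ and $2\ell$, so the inequality is strict on an open set.
Taking Gaussian expectations gives $w(T)<a+b$.

\paragraph{The contradiction.}
Fix $\eps>0$.
By the theorem of \citet{dvoretzky1961}, $E$ has a three-dimensional subspace with a Euclidean norm satisfying $|\cdot|\le\|\cdot\|\le(1+\eps)|\cdot|$.
Identify this subspace with $\R^3$.
For every orthogonal map $O$, the $\|\cdot\|$-distances in $OT$ are at least those in $\Pi$, so $W(OT)\ge a+b$.
The Haar average $S\mapsto\int W(OS)\,dO$ satisfies all hypotheses of Theorem~\ref{thm:rigidity}.
It equals $\lambda'w$, where $\lambda'=\int\|Oe_1\|\,dO\le1+\eps$.
Thus $a+b\le(1+\eps)w(T)$, which is false for small $\eps$.

Finally, a measure on all finite metric spaces would restrict to one on $\ell_1$.
\end{proof}

\section{Measures without Regularity}\label{app:rough}

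\subsection{The Rough Example}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
The function $\phi$ is continuous, increasing and less than $1$.
Continuity, (I), distance monotonicity and the running time follow at once.
It remains to prove (S).

We have $\phi'(r)=\phi(r)^3/(4r(r+1))$, which implies that $\phi(r)^3/r$ is decreasing.
Hence
\begin{equation}\label{eq:phi}
\phi(r+s)-\phi(r)\le\tfrac14\phi(s)^3\qquad(0<s\le r).
\end{equation}

Let $x\notin S$, let $x^*$ be its nearest point in $S$, and put $\delta_x:=\phi(d(x,x^*))$.
Write $S+x$ for $S\cup\{x\}$.
Clearly $M(S+x)\le M(S)+\delta_x$.
Some minimum spanning tree of $S+x$ contains the edge $xx^*$, and in it $x$ has at most $M(S+x)/\delta_x$ neighbors.
Delete $x$ and attach its other neighbors to $x^*$.
By the triangle inequality and \eqref{eq:phi},
\[
M(S)\le M(S+x)-\delta_x+\tfrac14\delta_x^2\,M(S+x).
\]
If $M(S)\ge1$, this gives $M(S+x)\ge1$.
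If $M(S)<1$, then $M(S+x)\le2$, and so
\begin{equation}\label{eq:mst}
M(S+x)\ge M(S)+\delta_x(1-\delta_x/2).
\end{equation}
In particular, $F$ is nondecreasing.

It now suffices to show that $G(x\mid S+y)\le G(x\mid S)$ for distinct $x,y\notin S$.
This inequality is symmetric in $x$ and $y$, so assume $\delta:=\delta_x\le\delta_y$.
If $m:=M(S)\ge1$, both sides vanish.
Otherwise \eqref{eq:mst} gives $M(S+y)\ge m+\delta/2$, and also $M(S+x+y)\le M(S+y)+\delta$.
The function $\chi(t):=1-(1-t)_+^2$ is concave and nondecreasing, and $\chi'(t+\delta/2)\le(1-\delta/2)\chi'(t)$ for $t\ge0$.
Therefore
\begin{align*}
G(x\mid S+y)&\le\chi(m+3\delta/2)-\chi(m+\delta/2)\le(1-\delta/2)\bigl(\chi(m+\delta)-\chi(m)\bigr)\\
&\le\chi\bigl(m+\delta(1-\delta/2)\bigr)-\chi(m)\le G(x\mid S),
\end{align*}
where the last step is \eqref{eq:mst}.
\end{proof}

\subsection{The Universal Lower Bound}

We use the generic chaining upper bound on $w$, together with the description of Talagrand's functional $\gamma_2$ by separated trees \citep[Chapter~2 and Section~3.1]{talagrand2021}.
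Together they give an absolute constant $c_0>0$ with the following property.
For every finite $S\subset\ell_2$ with $|S|\ge2$, there is a rooted tree whose leaves are distinct points of $S$, in which each internal node $A$ has $m_A\ge2$ children and a scale $r_A>0$, such that:
\begin{enumerate}
\item[(i)] leaves below different children of $A$ are at distance at least $r_A$;
\item[(ii)] $r_B\le r_A/4$ whenever $B$ is an internal child of $A$;
\item[(iii)] $\sum_Ar_A\sqrt{\log m_A}\ge c_0w(S)$ along every path from the root to a leaf.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:chaining}]
Assume $|S|\ge2$ and take such a tree.
Discard children so that each internal node $A$ has $2^{J_A}$ of them, where $J_A:=\lfloor\log_2m_A\rfloor\ge1$.
Let $H$ be one quarter of the minimum of $\sum_Ar_A\sqrt{J_A}$ over root-to-leaf paths.
Then $H\ge c_0w(S)/(4\sqrt2)$.
Since $g$ is nondecreasing, it suffices to prove $g(H)\le2f(S)$.

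\paragraph{Heights.}
Give the root height $H$.
If an internal node $A$ has height $t_A$, put
\[
\Delta_A:=\min\Bigl\{\frac{r_A}{4\sqrt{J_A}},\,\frac{t_A}{J_A}\Bigr\},
\]
and give its children height $t_A-J_A\Delta_A$.
By the choice of $H$, every path reaches height $0$.
Replace the first node of height $0$ on each path by one leaf of its subtree.
Now all leaves have height $0$, and $\Delta_A>0$ at every internal node.

\paragraph{A contracted copy of the leaves.}
Fix a unit vector $e_0$, and call $\langle z,e_0\rangle$ the height of a point $z$.
For each non-root node $B$, with parent $A$, choose a vector $b_B$ with $|b_B|^2=J_A\Delta_A^2\le r_A^2/16$.
Take all these vectors orthogonal to each other and to $e_0$.
Let $c_B$ be the sum of the vectors $b$ along the path from the root to $B$, and let $U:=\{c_B:B\text{ a leaf}\}$.
If two leaves have last common ancestor $A$, then by (ii) the corresponding points of $U$ have squared distance at most
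\[
2\cdot\frac{r_A^2}{16}\sum_{j\ge0}16^{-j}<r_A^2.
\]
By (i) and distance monotonicity, $f(U)\le f(S)$.

\paragraph{Generations.}
For each internal node $A$ and $0\le j\le J_A$, \emph{generation} $(A,j)$ consists of $2^{J_A-j}$ points of the form
\[
c_A+\bigl(t_A-(J_A-j)\Delta_A\bigr)e_0+u,\qquad|u|^2=(J_A-j)\Delta_A^2.
\]
For $j=0$, the vectors $u$ are the $b_B$ of the children of $A$.
For $0<j<J_A$, each $u$ is a new vector orthogonal to all others chosen.
For $j=J_A$, we have $u=0$.
The single point $c_A+t_Ae_0$ of this last generation belongs to generation $0$ of the parent of $A$, if there is one.

For $j<J_A$, split generation $(A,j)$ into pairs, and assign to the pairs distinct \emph{successors} in generation $(A,j+1)$.
This arranges all the points in a binary tree with leaf set $U$ and top $He_0$.
Partners have equal heights, and successors are strictly higher.

\paragraph{Merging the lowest pair.}
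Start with the active set $C=U$.
While $|C|>1$, let $x\in C$ have the smallest height $t$.
Its partner $y$ is also active, since otherwise some predecessor of $y$ would be active and lower than $x$.
Replace $x$ and $y$ by their successor $x'$, and call the new active set $C'$.

Suppose that $x$ and $y$ are paired in generation $(A,j)$.
The vector $u$ of $x$ is orthogonal to $c_A$ and to every other active point.
This is clear for $j>0$. For $j=0$, it holds because $b_B$ occurs only in $x$ and its predecessors.
The vector $u$ of $x'$ is orthogonal to $c_A$ and to all active points.
So for $z\in C\setminus\{x\}$, of height $t_z\ge t$,
\[
|x'-z|^2-|x-z|^2=-\Delta_A^2+(t_z-t-\Delta_A)^2-(t_z-t)^2=-2\Delta_A(t_z-t)\le0.
\]
The same holds with $y$ in place of $x$.
Distance monotonicity now gives
\[
F\bigl((C\setminus\{x\})\cup\{x'\}\bigr)\le F(C),\qquad F(C')\le F(C\setminus\{x\}).
\]
Let $T\supseteq C$ be the set of all points that have been active so far.
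By (S) and these two inequalities,
\[
G(x'\mid T)\le G(x'\mid C\setminus\{x\})\le F(C)-F(C').
\]
Summing over all steps, the final set $T$ satisfies $f(T)-f(U)\le f(U)$.
It contains $He_0$ and a point of height $0$, so
\[
g(H)\le f(T)\le2f(U)\le2f(S).\qedhere
\]
\end{proof}

\end{document}
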